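\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{enumeratea}{\begin{enumerate}[label=\textup{\alph*)},leftmargin=2em,itemsep=.5ex]}{\end{enumerate}}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\sE}{\mathsf E}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
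\DeclareMathOperator{\ber}{Ber}
\DeclareMathOperator{\bin}{Bin}
\DeclareMathOperator{\poi}{Poi}

\begin{document}
\title[The giant component under duplication and mutation]{The giant component of duplication-divergence random graphs with mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the giant component emerges in the duplication--mutation model of protein interaction networks. Each new vertex copies every edge of a uniform parent with probability $p\in(0,1)$, and links to $\beta$ uniformly chosen vertices on average. Kim, Krapivsky, Kahng and Redner (\textit{Physical Review E}, 2002) predicted an infinite-order percolation transition when mutation dominates. To our knowledge this had been proved only without duplication. We show that the giant component is unique and has a deterministic density $\theta(\beta)$, and that the threshold $\beta_c$ is positive if and only if $p<1/4$. In that range $\log\theta(\beta_c+\eps)=-\Gamma/\sqrt\eps+O(\log(1/\eps))$, with $\beta_c$ and $\Gamma$ identified through a transfer operator. At $p=1/4$ the transition is still of infinite order. For $1/4<p<p_c$, where $p_ce^{p_c}=1$, it is of finite order, and we compute the critical exponent. For $p\ge p_c$ the giant component has density one for every $\beta>0$. The results extend to the model with parent links.
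\end{abstract}

\maketitle
\setcounter{tocdepth}1\tableofcontents

\section{Introduction}

When does a network grown by duplication have a component of linear size? The question comes from three directions.
\begin{itemize}[leftmargin=1em]
\item \textbf{Protein interaction networks.} A duplicated gene keeps some of the interactions of the original and acquires a few new ones by mutation. The random graph built on these two mechanisms was introduced in~\cite{SPSK,KKKR} and has become a standard model of the proteome. Duplication never joins two components, so a giant component results from mutation edges joining clusters that duplication has grown.

\item \textbf{Infinite-order transitions.} In many growing networks the density of the giant component at distance $\eps$ above the threshold is $\exp(-\Theta(\eps^{-1/2}))$, as in a Berezinskii--Kosterlitz--Thouless transition~\cite{CHKNS,DMS}. Kim, Krapivsky, Kahng and Redner~\cite{KKKR} predicted this for the duplication--mutation model when mutation dominates. Their calculation, and the later proofs in~\cite{BJR05,Riordan}, treat the case in which no edge is ever copied. They leave open whether the phenomenon survives duplication, and how much of it.

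\item \textbf{Percolation with dependent edges.} The known proofs of such transitions use branching random walks that describe locally tree-like graphs. Duplication creates short cycles and long-lasting dependence. A single mutation edge grows into a large bipartite graph, which feeds the clusters at both of its ends.
\end{itemize}

This paper gives the phase diagram for every duplication probability $p\in(0,1)$. The transition has infinite order exactly when $p\le1/4$. For $p<1/4$ we find the essential singularity together with its constant. Above $1/4$ the giant component appears at zero mutation rate, with a critical exponent that varies with $p$. We include the parent links of Dey, Maitra, Manthripragada and Terlov~\cite{DMMT1}, whose construction of the local limit without mutation is our starting point.

\subsection{Organization of the rest of the paper}
The model, the results and the limiting objects are in Section~\ref{sec:main}, and earlier work is discussed in Section~\ref{sec:lit}. Section~\ref{sec:family} estimates the growth of a cluster under duplication. Section~\ref{sec:lln} relates the finite graph to its limit. Section~\ref{sec:operator} analyzes the transfer operator, which Section~\ref{sec:bkt} uses to prove the infinite-order transition. Section~\ref{sec:finite} treats the case of a vanishing threshold.

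\section{Model definition and main results}\label{sec:main}

\subsection{Model definition}
Fix $p\in(0,1)$, $r\in[0,1)$ and $\beta\ge0$. The graph $G_1$ is a single vertex. Given $G_n$, vertex $n+1$ picks a uniform \emph{parent} $u\in[n]$. Then, independently,
\begin{itemize}
\item it joins each neighbor of $u$ with probability $p$ (\emph{copied edges});
\item it joins $u$ with probability $r$ (the \emph{parent link});
\item it joins each vertex of $[n]$ with probability $\min\{1,\beta/n\}$ (\emph{mutation edges}).
\end{itemize}
Repeated edges are merged. The case $r=0$ is the model of~\cite{KKKR}, and the case $\beta=0$ is the model of~\cite{DMMT1}. We exclude $r=1$ because the graph is then connected. Let $L_1(G_n)\ge L_2(G_n)$ be the two largest component sizes, and let $p_c\approx0.567$ solve $p_ce^{p_c}=1$.

\subsection{The giant component and its threshold}
The phase diagram depends on one growth exponent. Let $X_d\sim\ber(r)+\bin(d,p)$ and $\xi\sim\poi(\beta)$ be independent. For $h:\mathbb Z_+\to\R$ put
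\begin{equation}\label{eq:A}
(\cA_\beta h)(d):=(pd+r+\beta)\bigl(h(d+1)-h(d)\bigr)+\E\bigl[h(X_d+\xi);\,X_d\ge1\bigr].
\end{equation}
Then $\cA_\beta-I$ generates the reset-and-growth degree chain of~\cite{DMMT1}, with mutation added, killed at the first reset with $X_d=0$. Define
\[
g^\beta_t:=e^{t\cA_\beta}1,\qquad m_\beta(t):=g_t^\beta(1),\qquad \lambda_\beta:=\lim_{t\to\infty}\tfrac1t\log m_\beta(t).
\]
Informally, a fixed nontrivial component of the graph without mutation has size about $n^{\lambda_0}$. Set
\begin{equation}\label{eq:lstar}
\lambda_*(p):=\min_{0\le\alpha\le1}(p^\alpha+\alpha p)=
\begin{cases}
2p,&p\le1/e,\\
(1+\log\gamma)/\gamma\ \text{ with }\gamma=\frac1p\log\frac1p,&1/e<p<p_c,\\
1,&p\ge p_c.
\end{cases}
\end{equation}
By Lemma~\ref{lem:mean}, the limit $\lambda_\beta$ exists, $\lambda_*\le\lambda_0\le\lambda_*+2r$, and $\lambda_0<1$ if and only if $p<p_c$.

\begin{thm}[Giant component and threshold]\label{thm:lln}
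For every $\beta>0$ there is $\theta(\beta)\in[0,1]$ such that
\[
L_1(G_n)/n\to\theta(\beta)\quad\text{and}\quad L_2(G_n)/n\to0\qquad\text{in probability}.
\]
The function $\theta$ is nondecreasing, and $\beta_c:=\inf\{\beta>0:\theta(\beta)>0\}$ is positive if and only if $\lambda_0<1/2$. If $p\ge p_c$, then $\theta(\beta)=1$ for all $\beta>0$.
\end{thm}

The proof is in Section~\ref{ssec:pf-lln}.

\subsection{The order of the transition}
Our main result uses the spectral radius $\rho(\beta,z)$ of a transfer operator, defined in~\ref{def:E} below.

\begin{thm}[Infinite-order transition]\label{thm:bkt}
Suppose $\lambda_0<1/2$. Then $\beta_c$ is the unique $\beta>0$ with $\lambda_\beta<1/2$ and $\rho(\beta,1/2)=1$. Moreover $\theta(\beta_c)=0$, and as $\eps\downarrow0$,
\[
\log\theta(\beta_c+\eps)=-\frac{\Gamma}{\sqrt\eps}+O\Bigl(\log\frac1\eps\Bigr),
\qquad
\Gamma:=\pi\sqrt{\frac{\partial_z^2\rho(\beta_c,1/2)}{8\,\partial_\beta\rho(\beta_c,1/2)}}\in(0,\infty).
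\]
\end{thm}

\begin{thm}[Vanishing threshold]\label{thm:finite}
If $1/2<\lambda_0<1$, then $\theta(\beta)=\beta^{\nu+o(1)}$ as $\beta\downarrow0$, where
\[
\nu=\frac1{2\lambda_0-1}\ \text{ if }r=0,\qquad \nu=\frac{1-\lambda_0}{2\lambda_0-1}\ \text{ if }r>0 .
\]
If $\lambda_0=1/2$, then $0<\theta(\beta)=o(\beta^k)$ for every $k$.
\end{thm}

The proofs are in Sections~\ref{sec:bkt} and~\ref{sec:finite}. For $r=0$ we have $\lambda_0=\lambda_*$, so the regimes are explicit.

\begin{cor}[Phase diagram of the duplication--mutation model]
Let $r=0$.
\begin{enumeratea}
\item If $0<p<1/4$, then $\beta_c>0$ and $\theta(\beta_c+\eps)=\eps^{O(1)}e^{-\Gamma/\sqrt\eps}$.
\item If $p=1/4$, then $\beta_c=0$ and $\theta(\beta)$ vanishes faster than every power of $\beta$.
\item If $1/4<p<p_c$, then $\beta_c=0$ and $\theta(\beta)=\beta^{1/(2\lambda_*(p)-1)+o(1)}$. For $p\le1/e$ the exponent is $1/(4p-1)$.
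\item If $p\ge p_c$, then $\theta(\beta)=1$ for every $\beta>0$.
\end{enumeratea}
\end{cor}

\begin{rem}
The value $p=0.47$, adopted in~\cite{KKKR} as biologically realistic, falls under c), with exponent about $1.2$. In the boundary case $p=r=0$ our operator has $\rho(\beta,z)=\beta/(z(1-z))$, and the formulas of Theorem~\ref{thm:bkt} return the known values $\beta_c=1/4$ and $\Gamma=\pi/2$. We have no closed form for $\beta_c$ or $\Gamma$ when $p>0$, and we do not determine the exact decay of $\theta$ when $\lambda_0=1/2$.
\end{rem}

\subsection{Construction of the limiting component}\label{ssec:construction}
In a \emph{Yule tree} every vertex lives forever and has children at rate one. The \emph{future} of a vertex $v$ at time $t$ consists of $v$, its children born after $t$, and their descendants, with time measured from $t$.

\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=2em,itemsep=1ex]
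\item \textbf{Seeds and families.} Generate $G_n$ from its genealogy and independent marks: a parent-link mark for each vertex, and a copying mark and a mutation mark for each pair. Call parent links and mutation edges \emph{seeds}. The edge set is the union of the seeds and their iterated copies. The copies of a seed depend only on the genealogy and the copying marks. In particular, adding seeds only adds edges.

A birth is \emph{successful} if the newborn gets a parent link or a copied edge. Join each successful newborn to its parent, and call the trees of this forest \emph{families}. A successful newborn lies in the component of its parent, and its copied edges end in that component. By induction, \emph{the components of $G_n$ are obtained by joining families along mutation edges}.

\item \textbf{Ports and roles.} A \emph{port} stands for one end of a mutation edge. It has \emph{kind} $0$ at the newborn end and kind $1$ at the old end. A \emph{role} is a tuple $\omega=(b,Y,Y',\Xi)$, where $b$ is a kind, $Y$ and $Y'$ are the futures of the near and far ends, and $\Xi$ lists the copying marks on $Y\times Y'$. Let $\mu_b$ be the law of a role of kind $b$ with independent Yule trees and independent $\ber(p)$ marks. Put $\mu:=\mu_0+\mu_1$. The exchange $J\omega:=(1-b,Y',Y,\Xi^{\mathsf T})$ preserves $\mu$.

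To \emph{decorate} a genealogical tree, give it parent-link and copying marks. Give each vertex $\poi(\beta)$ ports of kind $0$ at birth, and ports of kind $1$ at rate $\beta$ afterwards. For a port at vertex $v$ and time $t$, let $Y$ be the future of $v$ at $t$, and sample $Y'$ and $\Xi$ afresh. The port acts as a seed between $v$ and the root of $Y'$. This determines all degrees, successes and families in the tree. We write a port as $x=(t_x,\omega_x)$, and put $Jx:=(t_x,J\omega_x)$ and $Jf:=f\circ J$.

\item \textbf{The tree seen from a port.} The \emph{ancestral tree at time $t$}, as in~\cite{Aldous,DMMT1}, has a distinguished vertex $o=a_0$ with ancestors $a_1,a_2,\dots$. The birth times of $a_0,a_1,\dots$ form a rate-one Poisson process on $(-\infty,t)$. Each $a_k$ has further children at rate one, and each of these starts a Yule tree.

For $x=(t,\omega)$ of kind $1$, condition the future of $o$ at $t$ to be $Y$, decorate the tree, and add the port $x$ at $o$. For kind $0$ do the same, except that $o$ is born at $t$ and the Poisson points are the birth times of $a_1,a_2,\dots$. Call the resulting law $\pr_x$. Write $y\sim x$ if $y\ne x$ is a port on the family of $o$.

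\item \textbf{The component $\cC$.} Start with a decorated ancestral tree at time $0$. For each port $y$ on the family of $o$ with $t_y\le0$, attach an independent tree with law $\pr_{Jy}$. Repeat with the ports $y'\sim Jy$ of that tree with $t_{y'}\le0$, and so on. Let $\cC$ be the set of vertices born by time $0$ in the families reached. We define
\[
\theta(\beta):=\pr(|\cC|=\infty).
\]

\item\label{def:E} \textbf{The transfer operator.} Let $F$ be the family of the root of a decorated Yule tree, where the root is born at time $0$. Write $t_v$ for the birth time of $v$, and put $q:=1/\E\sum_{v\in F}e^{-t_v}$. Suppose $\beta>0$ and $\lambda_\beta<1/2$. For $z$ near $1/2$ define $K(z)=K(\beta,z)$ on $L^2(\mu)$ by
\begin{equation}\label{eq:K}
\langle g,K(z)f\rangle:=\frac q\beta\,\E\sum_{x\ne y}g(\omega_x)e^{-(1-z)t_x}f(\omega_y)e^{-zt_y}.
\end{equation}
Here $\langle g,f\rangle=\int gf\,d\mu$, and the sum is over ordered pairs of ports of $F$. For real $z$, let $\rho(\beta,z)$ be the spectral radius of $M(z):=K(z)J$. Section~\ref{sec:operator} shows that $M(z)$ is bounded and that $M(z)^3$ has finite rank.
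\end{enumerate}

\subsection{Outline of the proofs}
\begin{enumerate}[label=\textup{\arabic*)},leftmargin=2em,itemsep=.5ex]
\item \textbf{Families (Sections~\ref{sec:family} and~\ref{sec:lln}).} Families of age $a$ have density of order $e^{-a}$ and size about $e^{\lambda a}$. The family of a typical vertex thus has finite mean size when $\lambda<1/2$, which explains the threshold. Although $G_n$ is not locally a tree, the graph of families and mutation edges is. Its limit is a branching process of ports.
\item \textbf{Finite rank (Section~\ref{sec:operator}).} The types of this process are infinite-dimensional, since the families at the two ends of an edge influence each other. The key observation is that along a path of mutation edges this influence has a finite range. This gives a spectral gap, and lets us pass to a convolution kernel $\kappa$ on the time axis.
\item \textbf{The essential singularity (Section~\ref{sec:bkt}).} Just above $\beta_c$, the kernel $\kappa$ fixes sine waves of a frequency $w\asymp\sqrt\eps$. Comparison with half a period gives $\theta=w^{O(1)}e^{-\pi/(2w)}$.
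\item \textbf{Vanishing threshold (Section~\ref{sec:finite}).} Sprinkling gives the lower bound. A differential inequality for a weighted sum of squared component sizes gives the upper bound.
\end{enumerate}

\subsection{Notation}
We put $\sigma:=r+\beta$, and $\alpha$ denotes the minimizer in~\eqref{eq:lstar}. Positive constants $c,C$ may change from line to line. They may depend on $p$ and $r$, and also on $\beta$ while $\beta$ is held fixed. We drop the index $\beta$ when it is clear.

\section{Related literature}\label{sec:lit}

\subsection*{Duplication with mutation}
The model goes back to Sol\'e, Pastor-Satorras, Smith and Kepler~\cite{SPSK} and to~\cite{KKKR}. The rigorous work we know of concerns degrees: their distribution~\cite{Bebek}, the degree of a fixed vertex~\cite{TS}, and the maximum degree~\cite{FTS}. Borrelli~\cite{Borrelli} studies the largest component of a different duplication rule by finite-size scaling. We know of no earlier theorem locating or describing the percolation transition when $p>0$.

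\subsection*{Duplication without mutation}
For $r=\beta=0$, Hermann and Pfaffelhuber found the threshold $p_c$~\cite{HP16} and the exponent $\lambda_*$~\cite{HP19}. We use the latter result. Jordan~\cite{Jordan} studied degrees in the nontrivial component. For $r>0$, the degree chain and the marked ancestral tree come from~\cite{DMMT1}, where the limiting component is shown to be finite for $r<1$ and $p<p_c$. The decomposition of the edge set into copies of seeds appears in~\cite{Jordan,DMMT1,DMMT2}. In~\cite{DMMT2}, $p=1/4$ is the point beyond which the edge count is no longer Gaussian.

\subsection*{Infinite-order transitions}
For $p=r=0$ our graph is essentially the uniformly grown graph of Dubins, whose threshold $1/4$ was found by Kalikow and Weiss~\cite{KW} and Shepp~\cite{Shepp}. Bollob\'as, Janson and Riordan~\cite{BJR05} proved that its transition has infinite order, and Riordan~\cite{Riordan} obtained the constant. For preferential attachment, Dereich and M\"orters~\cite{DM} characterized the giant component through a family of spectral radii, and Eckhoff, M\"orters and Ortgiese~\cite{EMO} found its near-critical size. Recent work covers the subcritical phase~\cite{BBHR} and the critical window~\cite{JMM}. All these graphs are locally tree-like. From this literature we take the killed branching random walk in logarithmic time and the use of sine test functions. The reduction to a scalar kernel is a form of Nummelin splitting~\cite{Nummelin}.

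\section{The growth of a family}\label{sec:family}

\subsection{First moments}
Give a vertex $d$ neighbors at time $0$, each with its own Yule tree, and decorate the future of the vertex. Let $F_t$ be its family at time $t$. A vertex of degree $j$ gains an edge at rate $pj+\sigma$. At rate one it has a child with $X_j$ edges other than mutation edges. Hence
\[
\E\sum_{v\in F_t}h(\deg_tv)=e^{t\cA_\beta}h(d),\qquad\text{and in particular}\quad\E|F_t|=g_t(d).
\]
This is nondecreasing in $t,d,r$ and $\beta$. The family $F$ of~\ref{def:E} is the case $d\sim\poi(\beta)$.

For $r=\beta=0$ the degree chain is a Yule process of rate $p$ with binomial disasters. By~\cite[Theorem~1 and Section~3.1]{HP19}, applied to a single initial edge and deletion rate zero,
\begin{equation}\label{eq:HP}
m(t)=e^{\lambda_*t+o(t)},\qquad\text{and}\quad m(t)\sim ce^{2pt}\ \text{ if }p<1/e\qquad(r=\beta=0).
\end{equation}

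\begin{lem}\label{lem:mean}
Write $*$ for convolution on $[0,\infty)$.
\begin{enumeratea}
\item The limit $\lambda_\beta$ exists, and $m_\beta(t)\le e^{\lambda_\beta t}$.
\item $0\le g_t(d+1)-g_t(d)\le m(t)$ for all $d\ge0$.
\item If $\beta<\beta'$, then $m_{\beta'}\le m_\beta+2(\beta'-\beta)\,m_\beta*m_{\beta'}$.
\item For $d\ge1$, $g_t(d)\le d^\alpha\bigl(e^{\lambda_*t}+2\sigma\int_0^te^{\lambda_*s}m(t-s)\,ds\bigr)$.
\item $\lambda_*\le\lambda_\beta\le\lambda_*+2\sigma$, and $\lambda_\beta<1$ if $p<p_c$.
\end{enumeratea}
\end{lem}

\begin{proof}
If $d=1$, all vertices of $F_t$ have positive degree. So $m(t+s)\ge m(t)m(s)$, which gives a).

For b), split $d+1$ initial edges into groups of sizes $d$ and $1$. Once a line of descent has lost all copies of a group, it never regains them. A vertex of $F_t$ therefore stays in $F_t$ if we keep only the group that lasts longer on its line. So $F_t$ is the union of the two families obtained by keeping one group.

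By b) and~\eqref{eq:A}, $(\cA_{\beta'}-\cA_\beta)g_t^{\beta'}\le2(\beta'-\beta)m_{\beta'}(t)$. Duhamel's formula gives c).

Let $\cA^\circ$ be the operator~\eqref{eq:A} with $r=\beta=0$. The increments of $g_t(j)\ind_{j\ge1}$ in $j$ are at most $m(t)$, so $(\cA_\beta-\cA^\circ)g_t\le2\sigma m(t)$ on $\{d\ge1\}$. Concavity and subadditivity of $d^\alpha$ give, for $d\ge1$,
\begin{equation}\label{eq:alpha}
\cA^\circ d^\alpha\le\lambda_*d^\alpha,\qquad\cA_\beta d^\alpha\le\lambda_*d^\alpha+2\sigma .
\end{equation}
Thus $e^{s\cA^\circ}1\le e^{\lambda_*s}d^\alpha$, and Duhamel's formula gives d).

The bounds in e) follow from~\eqref{eq:HP} and from Gronwall's lemma applied to d) with $d=1$. Finally let $p<p_c$, so that $\lambda_*<1$ and $\alpha>0$. For $V(d)=k+d^\alpha$, \eqref{eq:alpha} gives
\[
(\cA_\beta-I)V\le-(1-\lambda_*)d^\alpha+2\sigma-k(1-r)(1-p)^d .
\]
For large $k$ the right side is at most $-cV$ on $\{d\ge1\}$. Hence $\lambda_\beta\le1-c$.
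\end{proof}

\subsection{Higher moments}
Consider the graph formed by the edges with an endpoint in $F_t$. Let $D_k(t)$ be the expected sum of the $k$-th powers of its degrees. By copying, a vertex of degree $j$ gains edges at rate $pj$, and its children inherit $\bin(j,p)$ edges. Seeds arrive at mean rate at most $2\sigma|F_t|$. Therefore
\begin{equation}\label{eq:wedge}
D_1'\le2pD_1+4\sigma\E|F_t|,\qquad D_2'\le(2p+p^2)D_2+CD_1+C\sigma\E|F_t| .
\end{equation}
We will use the inequality
\begin{equation}\label{eq:gap}
2p+p^2<2\lambda_*(p)\qquad(0<p<p_c).
\end{equation}
It is clear for $p\le1/e$. For larger $p$ we have $2p+p^2<2p_c+p_c^2<1.46<4/e\le2\lambda_*(p)$.

For a port $x$ of $F$, follow the line of descent from the root to $x$. Let $W_x$ be $t_x$ plus the number of births and ports on this line at times in $[0,t_x]$.

\begin{lem}[Sums over ports]\label{lem:ports}
Suppose $\lambda_\beta<1/2$. There are $s_1>2$ and $\eta>0$ such that, for $1\le s\le s_1$ and $f\in L^s(\mu)$,
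\[
\Bigl\|\sum_{x\text{ port of }F}|f(\omega_x)|\,e^{\eta W_x-(1/2-\eta)t_x}\Bigr\|_s\le C\norm f_s .
\]
The same constants work for all smaller values of $\beta$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda_\beta$. By~\eqref{eq:wedge} and~\eqref{eq:gap}, $D_2(u)+\E|F_u|\le Ce^{\gamma u}$ for some $\gamma<2\lambda$. The martingale $u\mapsto\sum_{v\in F_u}g_{t-u}(\deg_uv)$ ends at $|F_t|$. By Lemma~\ref{lem:mean}b), each of its jumps is at most $3m(t-u)$ times the number of new edges, and its initial value is at most $(1+d)m(t)$. Hence
\[
\E|F_t|^2\le Cm(t)^2+C\int_0^tm(t-u)^2e^{\gamma u}\,du\le Ce^{2\lambda t}.
\]

Fix a kind $b$. Let $n_t$ count the ports of $F$ of this kind up to time $t$. Subtracting $\beta|F_t|$ if $b=0$, or $\beta\int_0^t|F_u|\,du$ if $b=1$, leaves a martingale with variance $\E n_t$. So $\norm{n_t}_2\le C(1+t)e^{\lambda t}$. Counting all ports of the Yule tree gives $\norm{n_t}_3\le C(1+t)e^t$. By interpolation, there are $s_0>2$ and $\lambda'\in(0,1/2)$ with $\norm{n_t}_{s_0}\le Ce^{\lambda't}$.

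Let $W_t^*:=\max_{t_x\le t}W_x$. Bound $e^{W_t^*}$ by a sum over all lines of descent of the Yule tree up to time $t$. There are $e^t$ lines on average, and along a typical line the number of births and ports is a compound Poisson process with all exponential moments. Hence $\E e^{W_t^*}\le Ce^{Ct}$.

List the ports of kind $b$ chronologically as $x_1,x_2,\dots$. A role involves only births after the time of its port. By the strong Markov property, $\omega_{x_j}$ has law $\mu_b$ and is independent of $(t_{x_j},W_{x_j})$. Fix $2<s_1<s_2<s_0$. For small $\eta$, the inequalities of Minkowski, H\"older and Markov give
\begin{align*}
\Bigl\|\sum_{j\le n_t}|f(\omega_{x_j})|e^{\eta W_{x_j}}\Bigr\|_s
&\le\norm f_s\sum_j\norm{e^{\eta W_t^*}\ind_{n_t\ge j}}_s\\
&\le C\norm f_se^{C\eta t}\sum_j\pr(n_t\ge j)^{1/s_2}\le C\norm f_se^{(\lambda'+C\eta)t}.
\end{align*}
Multiply by $e^{-(1/2-\eta)(t-1)}$ and sum over integers $t\ge1$. The series converges if $\eta$ is small. The last assertion follows by thinning the ports.
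\end{proof}

\section{From the graph to the limiting component}\label{sec:lln}

In this section $\beta>0$.

\subsection{The founder of a family}
Grow a decorated Yule tree from one isolated vertex at time $-T$. It has $e^{t+T}$ vertices on average at time $t$. Seen from one of them, it is the ancestral tree cut at time $-T$. This is the standard many-to-one identity, and for ports it reads
\begin{equation}\label{eq:m21}
e^{-T}\,\E\sum_x\Phi(x,F(x))=\int_{-T}^\infty\beta e^t\,dt\int\mu(d\omega)\,\E_{x}\Phi(x,F^T(x)),\qquad\Phi\ge0 .
\end{equation}
Here $F(x)$ is the family carrying $x$, recorded with its ports. On the right, $x=(t,\omega)$, and $F^T(x)$ is the family obtained after deleting the seeds created before time $-T$.

\begin{lem}\label{lem:founder}
Let $p<p_c$. Under $\pr_x$ the family of $o$ almost surely has an oldest vertex. Writing $F+s$ for $F$ shifted in time by $s$, we have
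\begin{equation}\label{eq:founder}
\int_\R\beta e^t\,dt\int\mu(d\omega)\,\E_x\Phi(x,F(x))=q\int_\R e^s\,ds\ \E\sum_{x\text{ port of }F+s}\Phi(x,F+s).
\end{equation}
\end{lem}

\begin{proof}
In the tree grown from time $-T$, unsuccessful births occur at time $s$ with intensity $q_{s+T}e^{s+T}$. Here $q_u=(1-r)\E(1-p)^{d_u}$, where $d_u$ is the degree of $o$ in an ancestral tree when only seeds of age at most $u$ are kept. So $q_u$ decreases to a limit $q_\infty$. Each unsuccessful birth at time $s$ starts a family with the law of $F+s$.

Take $\Phi$ bounded and supported on a bounded range of $t_x$. For $a\le T$, the families founded before time $-a$, including the initial one, contribute at most $Ce^{-(1-\lambda_\beta)a}$ to~\eqref{eq:m21}. This tends to zero as $a\to\infty$, uniformly in $T$. Since $F^T(x)$ increases to $F(x)$, the oldest vertex exists for almost every $x$. The probability of this event depends only on the kind of $x$, so it exists for every $x$.

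It follows that $F^T(x)=F(x)$ for large $T$. Letting $T\to\infty$ gives~\eqref{eq:founder} with $q_\infty$ in place of $q$, and monotone convergence extends it to all $\Phi\ge0$. Taking $\Phi=e^{-t_x}$ for ports of kind $0$ with $t_x\in[0,1]$, and zero otherwise, shows that $q_\infty=q$.
\end{proof}

Thus, for $p<p_c$, each family has finitely many vertices and ports up to time $0$. Applying~\eqref{eq:founder} to ports of kind $1$ shows that the family of $o$ in the decorated ancestral tree has size $j$ at time $0$ with probability
\begin{equation}\label{eq:sizebias}
q\int_0^\infty e^{-a}j\,\pr(|F_a|=j)\,da .
\end{equation}

\subsection{Components of bounded size}

\begin{lem}\label{lem:dense}
If $p\ge p_c$, then $\theta(\beta)=1$.
\end{lem}

\begin{proof}
Condition on the birth times along the line of descent of $o$. Let $S_u:=pu+b_u\log p$, where $b_u$ counts these births in $(-u,0)$. Consider a port of kind $1$ on this line at time $-a$. The number of copies of its edge at the current vertex of the line is a Yule process of rate $p$, thinned at each birth. At time $0$ it has mean $e^{S_a}$ and second moment $e^{S_a}(1+2p\int_0^ae^{S_u}du)$. By the Cauchy--Schwarz inequality, the number of such ports with a copy at $o$ is Poisson with mean at least
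\[
\beta\int_0^\infty\frac{e^{S_a}\,da}{1+2p\int_0^ae^{S_u}du}=\frac\beta{2p}\log\Bigl(1+2p\int_0^\infty e^{S_u}du\Bigr).
\]
This is almost surely infinite, since $\E S_1=p+\log p\ge0$. All these ports lie on the family of $o$.
\end{proof}

If $p<p_c$, the calculation behind~\eqref{eq:alpha} shows that $y_n:=\E\sum_{v\le n}(\deg_{G_n}v)^\alpha$ satisfies $y_{n+1}\le(1+\lambda_*/n)y_n+2\sigma$. By induction,
\begin{equation}\label{eq:degsum}
\E\sum_{v\le n}(\deg_{G_n}v)^\alpha\le\frac{2\sigma n}{1-\lambda_*}.
\end{equation}

\begin{prop}\label{prop:local}
For each $k$, the proportion of vertices of $G_n$ in components of size at least $k$ converges in probability to $\pr(|\cC|\ge k)$.
\end{prop}

\begin{proof}
Fix $T$. Run the process in continuous time, with each vertex giving birth at rate one, starting from $G_{n_0}$ at time $-T$. Put $n=n_0e^T$. As $n_0\to\infty$, the population is $(1+o(1))ne^t$ in probability, uniformly on $[-T,0]$.

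\emph{Step 1: recent seeds.} Keep only the seeds created after time $-T$. We may change the mutation probability at time $t$ to $\beta e^{-t}/n$. This alters $o(n)$ marks, and the Yule trees involved contain $o(n)$ vertices, so the count changes by $o(n)$. We now have $n_0$ independent Yule trees, joined by conditionally independent mutation edges.

Explore the trees breadth-first along mutation edges to depth $k+1$, starting from a uniform vertex. This decides whether its component has $k$ vertices. The first tree is size-biased, so in the limit it is the ancestral tree cut at $-T$. An unexplored tree has mean size and mean birth rate $e^{t+T}$ at time $t$. So it is joined to a given newborn with probability $(1+o(1))\beta/n_0$, and it sends an edge to a given vertex at rate $(1+o(1))\beta/n_0$. By Poisson approximation, the edges at an explored tree converge to its ports. By~\eqref{eq:m21}, the trees at their far ends converge to independent trees with the laws $\pr_{Jy}$, cut at $-T$. The number of explored trees is tight, so an additional mutation edge within or between them has vanishing probability.

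The same argument from two uniform vertices gives independent limits. By Chebyshev's inequality the proportion converges to $\pr(|\cC^T|\ge k)$, where $\cC^T$ is built from the seeds created after $-T$. Each connection in $\cC$ uses finitely many seeds, so $\cC^T\uparrow\cC$ as $T\to\infty$.

\emph{Step 2: old seeds.} Restoring the edges of $G_{n_0}$ and their copies can only increase the proportion. For $p\ge p_c$ this suffices, by Lemma~\ref{lem:dense}. For $p<p_c$, these edges evolve by copying alone. By~\eqref{eq:alpha} and~\eqref{eq:degsum}, at time $0$ they touch at most $Cn_0e^{\lambda_*T}=Cne^{-(1-\lambda_*)T}$ vertices on average. A component of size less than $k$ changes only if it contains such a vertex. So the proportion increases by at most $Cke^{-(1-\lambda_*)T}$ on average.

Finally, the number of vertices in components of size at least $k$ is nondecreasing in time. Taking $n_0=\lfloor(1\pm\eps)ne^{-T}\rfloor$ transfers the estimates to $G_n$. Let $\eps\to0$ and $T\to\infty$.
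\end{proof}

\subsection{Sprinkling}
For $0<\delta<\beta$, the graph $G_n$ with parameter $\beta$ contains the union of $G_n$ with parameter $\beta-\delta$ and an independent Erd\H os--R\'enyi graph $G(n,\delta/n)$. Likewise $\cC$ increases with $\beta$, so $\theta$ is nondecreasing.

\begin{lem}\label{lem:sprinkle}
\begin{enumeratea}
\item For every $\eps>0$, with probability tending to one,
\[
(\theta(\beta-)-\eps)n\le L_1(G_n)\le L_1(G_n)+L_2(G_n)\le(\theta(\beta)+\eps)n .
\]
\item If $\pr(|\cC|\ge k)\ge x$ at parameter $\beta/2$, and $\beta xk\ge20$, then $\theta(\beta)\ge x/2$.
\item If $\E|\cC|=\infty$ at parameter $\beta/2$, then $\theta(\beta)>0$.
\end{enumeratea}
\end{lem}

\begin{proof}
The upper bound in a) follows from Proposition~\ref{prop:local} with $k$ large.

Suppose that $N$ vertices lie in components of size at least $k$ before sprinkling, and let $\eta\le1/3$. If no component contains $(1-\eta)N$ of them afterwards, then those components can be split into two groups, each with at least $\eta N$ vertices and with no sprinkled edge between them. This has probability at most $2^{N/k}\exp(-\delta\eta^2N^2/n)$. Taking $\delta$ and $\eta$ small, and then $k$ large, proves a). Taking $\delta=\beta/2$, $\eta=1/3$ and $N\ge0.9xn$, and using the upper bound in a), proves b).

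For c) we may assume $\theta(\beta/2)=0$. Choose $k$ with $\frac\beta2\sum_{j\le k}j\,\pr(|\cC|=j)>1$. Contract each component of size $j\le k$ to a vertex of type $j$. There are $(\pr(|\cC|=j)/j+o(1))n$ of these, and sprinkling joins types $i$ and $j$ independently with probability $(1+o(1))\beta ij/(2n)$. The mean matrix of this finite-type random graph has spectral radius greater than one. So the graph has a component of linear size~\cite[Theorem~3.1]{BJR07}, and a) gives $\theta(\beta)>0$.
\end{proof}

\begin{lem}\label{lem:left}
The function $\theta$ is left-continuous at every $\beta>\beta_c$.
\end{lem}

\begin{proof}
We may assume $p<p_c$. Label the mutation edges independently and uniformly in $(0,\beta)$, so that those with labels below $\beta'$ form the model with parameter $\beta'$. Fix $\beta'\in(\beta_c,\beta)$. Let $A$ be the event that $\cC$ is infinite at some parameter below $\beta$.

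Attach the trees one at a time. When we enter a tree through a port $x$, consider the component of its distinguished vertex at time $t_x$ and parameter $\beta'$, without using $x$. Its law depends only on the kind of $x$. It is infinite with probability at least $c:=\min\{\theta(\beta'),1-e^{-\beta'\theta(\beta')}\}>0$. In that case $A$ occurs, because the connection from $o$ to this vertex uses finitely many seeds.

On $\{|\cC|=\infty\}$ the exploration never stops, so the conditional probability of $A$ is always at least $c$. By L\'evy's zero--one law, $A$ occurs almost surely on this event.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lln}}\label{ssec:pf-lln}
Lemmas~\ref{lem:sprinkle}a) and~\ref{lem:left} give the convergence for $\beta\ne\beta_c$. Lemma~\ref{lem:dense} covers $p\ge p_c$. If $\lambda_0<1/2$, then $\beta_c>0$ and $\theta(\beta_c)=0$ by Theorem~\ref{thm:bkt}, whose proof concerns only $\cC$. This gives the convergence at $\beta_c$.

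It remains to show that $\beta_c=0$ when $1/2\le\lambda_0<1$. By~\eqref{eq:sizebias}, $\E|\cC|\ge c\int e^{-a}m_0(a)^2da$ for each $\beta>0$. By Lemma~\ref{lem:sprinkle}c), it suffices to show that this integral diverges. That is clear if $\lambda_0>1/2$.

Let $\lambda_0=1/2$, so that $p\le1/4$. If $p=1/4$, use~\eqref{eq:HP} and monotonicity in $r$. If $p<1/4$, let $D(t)$ be the expected degree sum of $F_t$ for $d=1$ and $\beta=0$. Lemma~\ref{lem:mean}b) gives $m_0(t+s)\le D(t)m_0(s)$. Iterating, $D(t)\ge e^{t/2}$ for all $t$. On the other hand $D'=2pD+2rm_0$ with $2p<1/2$. If $e^{-t/2}m_0(t)$ were square integrable, then so would be $e^{-t/2}D(t)$, by Young's inequality. This is a contradiction.\qed

\section{The transfer operator}\label{sec:operator}

In this section and the next, $\lambda_0<1/2$. Put $\widehat m_\beta(z):=\int_0^\infty e^{-zt}m_\beta(t)\,dt$. By Lemma~\ref{lem:mean}c), if $2(\beta'-\beta)\widehat m_\beta(z)<1$, then $\lambda_{\beta'}\le z$. Hence $\{\beta\ge0:\lambda_\beta<1/2\}$ is an interval $[0,\beta_*)$ with $\beta_*>0$. If $\beta_*<\infty$, the same implication gives
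\begin{equation}\label{eq:blowup}
\widehat m_\beta(1/2)\ge\frac1{2(\beta_*-\beta)}\qquad(\beta<\beta_*).
\end{equation}

\subsection{Boundedness and analyticity}
For functions $f(t,\omega)$, with $t$ ranging over $\R$, define
\[
\bK f(x):=\E_x\sum_{y\sim x}f(y),\qquad\bM:=\bK J .
\]
These positive kernels commute with time shifts. Apply~\eqref{eq:founder} with
\[
\Phi=\ind_{[0,1]}(t_x)\,e^{-(1-z)t_x}g(\omega_x)\sum_{y\sim x}e^{-zt_y}f(\omega_y)
\]
and compare with~\eqref{eq:K}. For functions $f$ of the role alone, this gives
\begin{equation}\label{eq:symbol}
\bK(e^{-zt}f)=e^{-zt}K(z)f,\qquad\bM(e^{-zt}f)=e^{-zt}M(z)f .
\end{equation}
Relations between functions of $(t,\omega)$ are meant for all $t$ and $\mu$-almost all $\omega$. This is harmless: by the next lemma, from almost every role the kernel $\bK$ gives no mass to a given null set of roles.

\begin{lem}\label{lem:analytic}
Let $0<\beta_0<\beta_*$. There is $s_1>2$ with the following properties.
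\begin{enumeratea}
\item Near $(\beta_0,1/2)$, $K(\beta,z)$ extends to a holomorphic function with values in the bounded operators on $L^s(\mu)$, for $s=2$ and $s=s_1$.
\item For small $\delta>0$ and $f\ge0$, put $\cN f(\omega):=\E_{x}\bigl(\sum_{y\sim x}e^{-t_y/2}f(\omega_y)\bigr)^{1+\delta}$, where $x=(0,\omega)$. Then $\norm{\cN f}_2\le C\norm f_{s_1}^{1+\delta}$, uniformly for $\beta$ near $\beta_0$.
\end{enumeratea}
\end{lem}

\begin{proof}
Take $s_1$ and $\eta$ from Lemma~\ref{lem:ports}, at a parameter slightly above $\beta_0$.

Given the genealogy, the ports form a marked Poisson process. Its intensity is $\beta$ times a reference measure, consisting of length along lifetimes and a unit mass at each birth. Whether two ports $x,y$ lie on $F$ depends on the port process only through the lines of descent leading to $x$ and $y$. Let $\ell_{xy}$ be the reference measure of the union of these lines. Let $n_{xy}$ be the number of ports on it, including $x$ and $y$. By the Mecke formula and the likelihood ratio of Poisson processes, the expectation in~\eqref{eq:K} equals
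\[
\E_{\beta_0}\sum_{x\ne y}g(\omega_x)e^{-(1-z)t_x}f(\omega_y)e^{-zt_y}\,(\beta/\beta_0)^{n_{xy}}e^{-(\beta-\beta_0)\ell_{xy}} .
\]
Each summand is holomorphic in $(\beta,z)$. For complex $\beta$ near $\beta_0$, the product of the last two factors has modulus at most $e^{\eta(W_x+W_y)}$. By H\"older's inequality and Lemma~\ref{lem:ports}, the expression is holomorphic and bounded by $C\norm g_{s/(s-1)}\norm f_s$. The same argument applies to $\beta/q$, which is the expected sum of $e^{-t_x}$ over the ports of kind $0$. A bounded, weakly holomorphic operator function is holomorphic. This proves a).

For b), time invariance and~\eqref{eq:founder} give, for $g\ge0$,
\[
\beta\langle g,\cN f\rangle\le q\,\E\Bigl[\sum_xg(\omega_x)e^{-(1-\delta)t_x/2}\Bigl(\sum_yf(\omega_y)e^{-t_y/2}\Bigr)^{1+\delta}\Bigr],
\]
with both sums over the ports of $F$. Take $\delta\le2\eta$ with $2+2\delta\le s_1$, and apply the Cauchy--Schwarz inequality and Lemma~\ref{lem:ports}.
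\end{proof}

\subsection{Finite rank}

\begin{lem}\label{lem:rank}
For $0<\beta<\beta_*$, the operator $M(z)^3$ has finite rank.
\end{lem}

\begin{proof}
Order the ports of a family by time, breaking ties at random. Write $K=K_++K_-$, where $K_+$ counts the ports $y$ later than $x$. By~\eqref{eq:K}, $K_-(z)$ is the transpose of $K_+(1-z)$. Let $\sE$ be the conditional expectation given $(b,Y)$, and $\Pi$ the conditional expectation given $b$. Note that $\Pi$ has rank two. We claim that
\begin{equation}\label{eq:three}
K_+=K_+\sE,\qquad\sE J\sE=J\Pi,\qquad\sE JK_+=\sE JK_+\Pi .
\end{equation}

If $y$ is later than $x$, the event $y\sim x$ is decided by time $t_y$. The far tree and the marks in $\omega_y$ play no part in it, and they are independent of $\omega_x$ and of the near tree in $\omega_y$. Averaging over them gives the first identity. The second holds because $Y$ and $Y'$ are independent.

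In $\sE JK_+f$, the far tree of $x$ is fixed, while its near tree and marks are averaged. So the genealogy containing $x$ evolves after $t_x$ as an unconditioned Yule process. For a later port $y$, the whole role $\omega_y$ is then independent of the history up to $t_y$, given its kind. This gives the third identity.

Transposing the first identity gives $K_-=\sE K_-$. Hence
\[
K_+JK_-=K_+J\Pi K_-,\qquad K_+JK_+=K_+\sE JK_+\Pi .
\]
Both have rank at most two, and by transposition so does $K_-JK_-$. Every word of length three in the signs $\pm$ contains one of the consecutive pairs $(+,-)$, $(+,+)$, $(-,-)$. So each of the eight terms of $(KJ)^3$ has finite rank.
\end{proof}

We use the following standard facts on operators with a compact power~\cite{Kato,Schaefer}. The nonzero spectrum consists of isolated eigenvalues, and the spectral radius is continuous in norm at such an operator. If the operator is positive and its spectral radius is nonzero, then the operator and its adjoint both have nonnegative eigenfunctions for that value (Krein--Rutman).

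\subsection{Reduction to a scalar kernel}
Write $\mu_0f(t):=\int f(t,\omega)\,\mu_0(d\omega)$.

\begin{lem}\label{lem:minor}
There is a nondecreasing function $c(\beta)>0$ such that, for $f\ge0$,
\begin{equation}\label{eq:minor}
\bM f(t,\omega)\ge c(\beta)\int_0^\infty g_s(0)\,\mu_0f(t+s)\,ds .
\end{equation}
Moreover, $\rho(\beta,1/2)/\beta$ is nondecreasing, and $\rho(\beta_0,1/2)=1$ for exactly one $\beta_0\in(0,\beta_*)$.
\end{lem}

\begin{proof}
Under $\pr_x$, the birth of $o$ is successful with a positive probability, which depends only on the kind of $x$ and increases with $\beta$. The future of the parent of $o$ at time $t$ is independent of this event and of $\omega$. Using only the seeds created in that future, the parent has a family of mean size $g_s(0)$ at time $t+s$. Each vertex of this family receives ports of kind $1$ at rate $\beta$, with roles of law $\mu_1$. This proves~\eqref{eq:minor}.

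Let $\beta'<\beta$, and keep each port other than $x$ with probability $\beta'/\beta$. If $y\sim x$ after thinning, then $y$ was kept and $y\sim x$ before. So $K(\beta',1/2)\le(\beta'/\beta)K(\beta,1/2)$ on nonnegative functions, and $\rho/\beta$ is nondecreasing. In particular $\rho\to0$ as $\beta\downarrow0$.

Since $g_{s+1}(0)\ge(1-e^{-\beta})m(s)$, \eqref{eq:minor} gives $M(1/2)1\ge c\,\widehat m_\beta(1/2)$ for $\beta$ bounded away from zero. Hence $\rho\ge c\,\widehat m_\beta(1/2)$. Thus $\rho\to\infty$ as $\beta\uparrow\beta_*$, by~\eqref{eq:blowup} if $\beta_*<\infty$ and by the monotonicity of $\rho/\beta$ otherwise. Finally, $\rho$ is continuous by Lemmas~\ref{lem:analytic} and~\ref{lem:rank}.
\end{proof}

From now on $\beta$ is close to this $\beta_0$. Put $c_0:=c(\beta_0/2)$ and define
\[
\bB f(t):=c_0\int_0^1\mu_0f(t+s)\,ds,\qquad\bM':=\bM-\bB,\qquad\bG:=\sum_{k\ge0}(\bM')^k .
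\]
Here a function of $t$ is also regarded as a function of $(t,\omega)$. Since $g_s(0)\ge1$, \eqref{eq:minor} shows that $\bM'$ and $\bG$ are positive kernels. As in~\eqref{eq:symbol}, $\bM'$ corresponds to
\[
M'(z)f:=M(z)f-B(z)\,\mu_0f,\qquad B(z):=c_0\int_0^1e^{-zs}ds .
\]
The kernel $\bB\bG$ is positive and commutes with shifts. So there is a positive measure $\kappa$ on $\R$ such that, for functions $H\ge0$ of time alone,
\begin{equation}\label{eq:kappa}
\bB\bG(e^{-t/2}H)=e^{-t/2}\,\kappa H,\qquad\text{where }\kappa H(t):=\int H(t+s)\,\kappa(ds).
\end{equation}

\begin{prop}\label{prop:kernel}
Near $(\beta_0,1/2)$, the series $\sum_kM'(z)^k$ converges uniformly in operator norm on $L^2$ and on $L^{s_1}$. The constant $\Gamma$ of Theorem~\ref{thm:bkt}, evaluated at $\beta_0$, is finite and positive. For $\beta=\beta_0+\eps$ with $\eps>0$ small, there is $w>0$ with $\pi/(2w)=\Gamma/\sqrt\eps+O(1)$ and
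\begin{equation}\label{eq:kprop}
\int e^{iws}\kappa(ds)=1,\qquad\kappa(\R)\ge1+cw^2,\qquad\kappa(|s|>u)\le Ce^{-cu}\quad(u\ge0),
\end{equation}
where $c$ and $C$ do not depend on $\eps$.
\end{prop}

\begin{proof}
First work at $(\beta_0,1/2)$. Choose $f\ge0$, $f\ne0$, with $Mf=f$. Let $\ind_0$ be the indicator of kind $0$. Then $K\ind_0>0$, because $o$ may have further ports at its birth. As $K(1/2)$ is symmetric, $\mu_0f=\langle K\ind_0,Jf\rangle>0$.

The operator $(M')^3$ has finite rank. If the spectral radius $\rho'$ of $M'$ on $L^2$ is positive, let $f'\ge0$ be a corresponding eigenfunction of the adjoint. Then
\[
\langle f',f\rangle=\rho'\langle f',f\rangle+B(1/2)\langle f',1\rangle\,\mu_0f ,
\]
so $\rho'<1$. Eigenfunctions in $L^{s_1}$ lie in $L^2$, so the spectral radius on $L^{s_1}$ is also less than one. Norm continuity gives the first assertion.

For $(\zeta,\beta,z)$ near $(1,\beta_0,1/2)$, define the holomorphic function
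\[
k(\zeta,\beta,z):=B(z)\,\mu_0\bigl((\zeta-M'(z))^{-1}1\bigr).
\]
Since $M-M'$ has rank one, $\zeta$ lies in the spectrum of $M(z)$ if and only if $k=1$. At the base point $k=1$, and $\partial_\zeta k<0$ by the Neumann series. So $M(z)$ has a unique spectral value near $1$, and it is holomorphic in $(\beta,z)$. For real arguments it is the spectral radius, and we keep the name $\rho$.

The transpose of $M(z)$ is $JM(1-z)J$, so $\rho(\beta,z)=\rho(\beta,1-z)$. By~\eqref{eq:kappa},
\[
k(1,\beta,z)=\int e^{-(z-1/2)s}\kappa(ds).
\]
This gives the tail bound in~\eqref{eq:kprop}. At the base point the symmetry gives $\partial_z\rho=0$, and implicit differentiation gives
\[
\partial_z^2\rho=\frac{\int s^2\,\kappa(ds)}{|\partial_\zeta k|}>0,\qquad\frac{\partial_\beta k}{|\partial_\zeta k|}=\partial_\beta\rho\ge\frac1{\beta_0}.
\]
The first inequality holds because $\kappa(ds)\ge c_0e^{-s/2}ds$ on $[0,1]$, and the second by Lemma~\ref{lem:minor}. In particular $\kappa(\R)\ge1+c\eps$ at $\beta=\beta_0+\eps$.

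By the symmetry and complex conjugation, $\rho(\beta,1/2+iw)$ is real and even in real $w$. It equals
\[
1+\eps\,\partial_\beta\rho-\tfrac12w^2\,\partial_z^2\rho+O(\eps^2+w^4).
\]
So it takes the value $1$ at some $w>0$ with $w^2=2\eps\,\partial_\beta\rho/\partial_z^2\rho+O(\eps^2)$. For this $w$ we have $k(1,\beta,1/2-iw)=1$, which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:bkt}}\label{sec:bkt}

Let $\beta=\beta_0+\eps$, and take $w$ from Proposition~\ref{prop:kernel}. We prove that, for small $\eps>0$,
\begin{equation}\label{eq:goal}
w^Ce^{-\pi/(2w)}\le\theta(\beta)\le w^{-C}e^{-\pi/(2w)} .
\end{equation}
Since $\theta$ is nondecreasing, this gives $\theta(\beta_0)=0$ and $\beta_c=\beta_0$, and the theorem follows.

The ports through which trees are entered in the construction of $\cC$ form a branching process. The children of $x$ are the ports $Jy$ with $y\sim x$ and $t_y\le0$. Let $\psi(x)$ be the survival probability from $x$, with $\psi(x):=0$ for $t_x>0$. By Lemma~\ref{lem:founder}, $\cC$ is infinite exactly when the process survives. Hence
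\[
\theta(\beta)=\psi(0,\omega)\qquad\text{for every $\omega$ of kind }1 .
\]
Put $\varphi:=\sum_kM'(1/2)^k1$, so that $\bG(e^{-t/2})=e^{-t/2}\varphi$ and $\norm\varphi_{s_1}\le C$. Let $\ell:=C_1\log(1/w)$, where $C_1$ is a large constant.

\subsection{The upper bound}
Let $h:=\bB\psi$. The union bound gives $\psi\le\bM\psi=\bM'\psi+h$. Since $\psi\le e^{-t/2}$, we have $(\bM')^k\psi\to0$. Iteration therefore gives $\psi\le\bG h$. Applying $\bB$, the function $H:=e^{t/2}h$ satisfies
\[
H\le\kappa H,\qquad0\le H(t)\le c_0e^{t/2}\ind_{t\le0}.
\]
Set $T:=\pi/w-2\ell$ and
\[
I:=[-T,0],\qquad I':=[-T-\ell/2,\ell/2],\qquad S(t):=\sin(w(\ell-t))-w .
\]
For small $w$ we have $w\le S\le1$ on $I'$. By~\eqref{eq:kprop}, $\kappa S\le S-cw^3$. Outside $I$ we have $H\le H_0:=c_0e^{-T/2}$.

Let $\Lambda:=\sup_{I'}H/S$, and suppose $\Lambda>H_0/w$. Then $H\le\Lambda S+3\Lambda\ind_{\R\setminus I'}$ everywhere. For $t\in I$ and $C_1$ large,
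\[
H(t)\le\kappa H(t)\le\Lambda\bigl(S(t)-cw^3+3\kappa(|s|>\ell/2)\bigr)\le\Lambda(1-cw^3/2)S(t).
\]
On $I'\setminus I$ we have $H/S\le H_0/w<\Lambda$. These two bounds contradict the definition of $\Lambda$.

Hence $H\le H_0/w$ everywhere, and $\psi\le\bG h\le(H_0/w)e^{-t/2}\varphi$. Setting $t=0$ and integrating against $\mu_1$ gives $\theta\le Cw^{-1}e^{\ell}e^{-\pi/(2w)}$. This is the upper bound in~\eqref{eq:goal}.

\subsection{The lower bound}
Suppose $u\ge0$ vanishes for $t>0$ and satisfies
\begin{equation}\label{eq:sub}
u(x)\le1-\E_x\exp\Bigl(-\sum_{y\sim x}u(Jy)\Bigr).
\end{equation}
Then $u\le1$ and $u(x)\le1-\E_x\prod_{y\sim x}(1-u(Jy))$. By induction, $u(x)$ is at most the probability of surviving $k$ generations, for every $k$. So $u\le\psi$. We now construct such a function.

\emph{Step 1: a scalar subsolution.} This time let $S(t):=w-\sin(w(t+\ell))$. Let $I$ be the component of $\{S>0\}$ containing $-\ell$, and put $H:=S\ind_I$. Then
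\[
I\subseteq[-\ell-\pi/w-2,\,-\ell+2],
\]
and $S\le0$ at the points outside $I$ within distance $1/w$ of $I$. By~\eqref{eq:kprop}, for $t\in I$ and small $w$,
\begin{equation}\label{eq:slack}
\kappa H(t)\ge\kappa S(t)-2\kappa(|s|>1/w)\ge H(t)+cw^3/2 .
\end{equation}

\emph{Step 2: a correction.} Fix a small $\delta>0$, and put $a:=e^{-\ell-\pi/(2w)}$. Define
\[
h:=ae^{-t/2}H,\qquad
\chi:=(2ae^{-t/2})^{1+\delta}\,\cN(J\varphi)+2ae^{-(1/2-\delta)t}\varphi,\qquad
v:=\bG h-\bG\chi,
\]
and let $u:=\max\{v,0\}$. The first term of $\chi$ will absorb the nonlinearity in~\eqref{eq:sub}, and the second enforces the time horizon. Indeed, $H\le2$ and $\bG\chi\ge\chi$, so $v\le2ae^{-t/2}\varphi-\chi$. Hence $u\le2ae^{-t/2}\varphi$, and $u=0$ for $t>0$.

Apply Lemma~\ref{lem:analytic}b), and Proposition~\ref{prop:kernel} at $z=(1+\delta)/2$ and $z=1/2-\delta$. They show that $\bG\chi$ is finite and that, for $t\in I$,
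\[
\bB\bG\chi(t)\le Cae^{-t/2}\bigl((ae^{-t/2})^\delta+e^{\delta t}\bigr)\le Cae^{-t/2}e^{-\delta\ell/2}.
\]
For $C_1$ large, \eqref{eq:kappa} and~\eqref{eq:slack} now give $\bB v\ge h$ on $I$. Since $h=0$ outside $I$, we have $\bB u\ge h$ everywhere. Using $v=\bM'v+h-\chi$, we obtain
\[
\bM u=\bM'u+\bB u\ge\bM'v+h=v+\chi .
\]
For $s\ge0$ we have $1-e^{-s}\ge s-s^{1+\delta}$. So the right side of~\eqref{eq:sub} is at least
\[
\bM u(x)-\E_x\Bigl(\sum_{y\sim x}u(Jy)\Bigr)^{1+\delta}\ge\bM u(x)-\chi(x)\ge v(x).
\]
It is also nonnegative. Thus~\eqref{eq:sub} holds, and $\bB\psi\ge\bB u\ge h$.

\emph{Step 3: back to the root.} With probability $e^{-\ell}$, the vertex $o$ is born before time $-\ell$. Its first port of kind $1$ after that time has a role of law $\mu_1$, and an arrival density of at least $\beta e^{-\beta}$ on $[-\ell,-\ell+1]$. Therefore
\[
\theta(\beta)\ge ce^{-\ell}\,\bB\psi(-\ell)\ge ce^{-\ell}h(-\ell)=cw\,e^{-3\ell/2}e^{-\pi/(2w)} .
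\]
This is the lower bound in~\eqref{eq:goal}.\qed

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

Let $1/2\le\lambda_0<1$ and $0<\beta\le1$. Constants in this section do not depend on $\beta$. Recall that $\sigma=r+\beta$. For $\lambda_0>1/2$, both cases of the theorem are contained in
\begin{equation}\label{eq:power}
\theta(\beta)=\sigma\,(\sigma\beta)^{(1-\lambda_0)/(2\lambda_0-1)+o(1)} .
\end{equation}

\subsection{The lower bound}
For $\lambda_0=1/2$, positivity is part of Theorem~\ref{thm:lln}. Let $\lambda_0>1/2$ and work at parameter $\beta/2$. Fix $T>0$ and put $k:=m_0(T)/2$.

With probability at least $c\sigma$, the root of $F$ has an edge by time $1$. Given this, $|F_a|$ has mean at least $2k$ for $a\ge T+1$. Hence $\E[|F_a|;|F_a|\ge k]\ge c\sigma k$ for these $a$. Also $q\ge c$, since $q$ is positive and nonincreasing in $\beta$. By~\eqref{eq:sizebias},
\[
\pr(|\cC|\ge k)\ge x:=c\sigma e^{-T}m_0(T).
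\]
Choose $T=(1+\eta)\log(1/(\sigma\beta))/(2\lambda_0-1)$ with $\eta>0$. Since $m_0(T)=e^{\lambda_0T+o(T)}$, we have $\beta xk\to\infty$ as $\beta\downarrow0$. Lemma~\ref{lem:sprinkle}b) gives $\theta(\beta)\ge x/2$. Letting $\eta\downarrow0$ gives the lower bound in~\eqref{eq:power}.

\subsection{The upper bound}
Fix $z\in(\lambda_0,1)$. Put $h(d):=\int_0^\infty e^{-zt}g_t^0(d)\,dt$, except that $h(0):=0$ if $r=0$. By the backward equation and Lemma~\ref{lem:mean},
\[
\cA_0h\le zh,\qquad0\le h(d+1)-h(d)\le C,\qquad h(0)\le Cr,\qquad1\le h(d)\le Cd^\alpha\quad(d\ge1).
\]
Run the graph in continuous time from $G_{n_0}$ at time $0$, and let $N_t$ be its size. Call a component and its vertices \emph{red} if it contains an edge of $G_{n_0}$. The weight of a component $U$ is $Z(U):=\sum_{v\in U}h(\deg v)$. Note that $|U|\le Z(U)$ unless $U$ is a singleton. Define
\[
R_t:=\sum_{U\text{ red}}Z(U),\qquad S_t:=\sum_{U\text{ not red}}Z(U)^2,\qquad V_t:=1+S_t/N_t .
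\]
We have $S_0\le C\sigma n_0$, and $\E R_0\le C\sigma n_0$ by~\eqref{eq:degsum}.

Let $Q_t$ be the sum of the squared degrees in the graph formed by the seeds created after time $0$ and their copies. This graph contains all edges of the non-red components. The inequalities~\eqref{eq:wedge} hold for it, with $N_t$ in place of $|F_t|$. Since $2z>\max\{1,2p+p^2\}$ by~\eqref{eq:gap}, we get $\E Q_t\le C\sigma n_0e^{2zt}$.

\emph{Step 1: copying and parent links.} Split each birth into two stages, with the mutation edges added in the second. In the first stage $Z(U)$ grows at mean rate $\sum_{v\in U}\cA_0h(\deg v)\le zZ(U)$. Each jump is at most $C$ times the number of new edges. An unsuccessful birth adds $h(0)^2$ to $S$. So this stage contributes at most $zR$ to the drift of $R$, and at most $2zS+C(Q+\sigma N)$ to the drift of $S$.

\emph{Step 2: mutation.} Let $Z_u$ be the weight of the newborn's component after the first stage when the parent is $u$, with $Z_u:=0$ if that component is red. One more edge raises the total weight by at most a constant $C_2$. For an old vertex $v$, let $y_v$ be $C_2$ plus the weight of its component before the birth, again counting red components as zero. Conditionally on the current graph,
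\[
\sum_u\E Z_u\le CNV,\qquad\sum_vy_v\le CNV .
\]
Let $A$ be the set of old endpoints of the new mutation edges. After subtracting the squared weights of the merging components, the second stage raises $S$ by at most
\[
2(Z_u+C_2)\sum_{v\in A}y_v+\sum_{v\ne v'\in A}y_vy_{v'} .
\]
Each vertex lies in $A$ independently with probability $\beta/N$. Summing over $u$, the contribution to the drift of $S$ is at most $C\beta NV^2$.

The second stage raises $R$ by at most $Z_u+\sum_{v\in A}y_v$, and only if $u$ or some vertex of $A$ is red. There are at most $R$ red vertices. A red newborn contributes at most $C\beta V$ on average. For a non-red newborn, a union bound over the red vertices in $A$, summed over $u$, gives at most $(\beta R/N)\cdot CNV$. So the contribution to the drift of $R$ is at most $C\beta VR$.

\emph{Step 3: stopping.} Fix $z'\in(z,1)$ and a small $\eta>0$, and assume $\beta\le\eta/2$. Let
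\[
\tau:=\inf\{t:\beta V_t>\eta\text{ or }N_t<n_0e^t/2\}.
\]
Before $\tau$ we have $\beta NV^2\le2\beta N+2\eta S$. If $\eta$ is small enough, the drifts of $R$ and $S$ before $\tau$ are therefore at most $z'R$ and $2z'S+C(Q+\sigma N)$. Optional stopping gives, for every $T$,
\[
\E\bigl[e^{-z'(T\wedge\tau)}R_{T\wedge\tau}\bigr]\le C\sigma n_0,\qquad
\E\bigl[e^{-2z'(T\wedge\tau)}S_{T\wedge\tau}\bigr]\le C\sigma n_0 .
\]
The probability that $N_t<n_0e^t/2$ for some $t\le T$ tends to zero as $n_0\to\infty$. Outside this event, $\tau\le T$ forces $S_\tau\ge\eta n_0e^\tau/(4\beta)$. Hence
\[
\pr(\tau\le T)\le C_3\,\sigma\beta\,e^{(2z'-1)T}+o(1).
\]
For small $\beta$, choose $T>0$ so that the first term equals $1/4$. By Markov's inequality, with probability at least $1/2-o(1)$ we have both $\tau>T$ and $R_T\le C\sigma n_0e^{z'T}$. On this event the red components have at most $R_T$ vertices, and every other component has at most $1+\sqrt{\eta N_T/\beta}$ vertices.

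As $n_0\to\infty$, Theorem~\ref{thm:lln} shows that the largest component at time $T$ has $(\theta(\beta)+o(1))n_0e^T$ vertices, in probability. Therefore
\[
\theta(\beta)\le C\sigma e^{-(1-z')T}\le C\sigma(\sigma\beta)^{(1-z')/(2z'-1)} .
\]
We may take $z'$ arbitrarily close to $\lambda_0$. For $\lambda_0>1/2$ this is the upper bound in~\eqref{eq:power}. For $\lambda_0=1/2$ the exponent is arbitrarily large, which proves the last assertion of the theorem.\qed

\end{document}
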